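\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R\mathbb P}

\begin{document}

\title{Dyck's surface, disks, and caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the optimal systolic inequality of Katz and
Sabourau for nonpositively curved metrics on Dyck's surface.  The
hexagons of the extremal surface are round disks with six caps
removed.  This observation reduces the inequality to counting the near
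neighbors of a Weierstrass point.  It makes the Voronoi graph, the
enumeration of its combinatorial types and the optimization over
hexagons unnecessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a metric on a closed nonsimply connected surface~$M$, its
systole~$\sys(M)$ is the infimum of the lengths of the noncontractible
loops.  Sharp lower bounds for the ratio $\area(M)/\sys(M)^2$ are
scarce.  The classical ones are Loewner's bound~$\sqrt3/2$ for the
torus, Pu's bound~$2/\pi$ for the projective plane (see~\cite{Pu} for
both), and Bavard's bound~$2\sqrt2/\pi$ for the Klein
bottle~\cite{Bav86}.

More is known in nonpositive curvature.  Katz and Sabourau showed
in~\cite{KS06} that the sharp bound in genus two is then
$3(\sqrt2-1)$.  In~\cite{KS15} they settled the case of Dyck's
surface~$3\RP^2$, the closed surface of Euler characteristic~$-1$.
The purpose of this note is to give a simpler proof of the latter
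result.

We call a metric \emph{nonpositively curved} if, for some conformal
structure, it reads locally $e^{2u}|dz|^2$ with $u$ subharmonic.  This
covers the smooth metrics with $K\leq0$, as well as those having in
addition conical singularities of angle greater than~$2\pi$.  By
Reshetnyak's theorem, it also covers all metrics of nonpositive
curvature in Alexandrov's sense; see~\cite{Re} and~\cite[\S7]{Tr}.

\begin{theorem}[Katz--Sabourau]
\label{theo:main}
If $M$ is Dyck's surface with a nonpositively curved metric, then
\begin{equation}
\label{eq:main}
\sys(M)^2\leq\frac{12}{12+(169-38\sqrt{19})^{\frac12}}\,\area(M).
\end{equation}
Equality holds for a piecewise flat surface glued from a flat M\"obius
band and three congruent, centrally symmetric, nonregular flat
hexagons, whose centers are its Weierstrass points.
\end{theorem}

The theorem has since been used in~\cite{KS24} and~\cite{KS26}, and we
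know of no proof other than the original one.  That proof removes a
collar from the surface, reglues the remainder, and forms the Voronoi
graph of the Weierstrass points, following a method that
\cite{KS06} adapted from Bavard~\cite{Bav92}.  Euler's formula limits
the possible graphs.  One of them leads to a minimization problem for
hexagons, and the others are excluded in a discussion of four cases,
supported by three further area estimates.

We keep the framework of~\cite{KS06} and~\cite{KS15}.  The extremal
surface, the averaging by the hyperelliptic involution, the distance
bounds of Lemma~\ref{lem:half}, the collar, and the comparison with
the tangent plane all come from there.  The analysis of the Voronoi
graph is replaced by the following three observations, stated for unit
systole.
\begin{enumerate}
\item
The extremal hexagon is a disk of radius $R<0.28$ with six disjoint
caps removed.  Removing at most six such caps in any position leaves
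at least as much area.  It therefore suffices to count, in the
universal cover, the objects within distance~$0.56$ of a Weierstrass
point.
\item
At most four of these objects are Weierstrass points, by the law of
cosines.
\item
At most two of them are lifts of the closed geodesic fixed by the
involution, unless the area is already too large, by the triangle
inequality.
\end{enumerate}
Truncating a cell by a concentric disk is a classical device for
circle packings in the plane; see Fejes T\'oth~\cite{FT} and the proof
of Thue's theorem in~\cite{Ha}.

Section~\ref{sec:extremal} treats the equality case.  The inequality
is proved in Sections~\ref{sec:conf} to~\ref{sec:proof}.  We quote no
statement of~\cite{KS06} or~\cite{KS15} without proving it.  The
second result of~\cite{KS15}, on the conformal type of the extremal
surface, is not discussed here.

\section{The extremal surface}
\label{sec:extremal}

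\subsection{An inscribed hexagon}

Let $\varphi\in(0,\frac\pi6)$ be the angle with
$\cos\varphi=\frac{1+\sqrt{19}}{6}$, so that
$3\cos2\varphi=2\cos\varphi$.  Put
\[
R=\frac{1}{4\cos\varphi}\simeq0.27991,\quad
h=\frac{\sin\varphi}{2}\simeq0.22488,\quad
\delta=\frac12-h\simeq0.27512.
\]
Then $R\cos2\varphi=\frac16$ and $R\sin2\varphi=h$.  In the
$(\xi,\eta)$-plane, the hexagon~$H$ with vertices
\[
p=(R,0),\qquad q=(-R,0),\qquad(\pm\tfrac16,\pm h)
\]
is thus inscribed in the circle of radius~$R$; see
Figure~\ref{fig:H}.  Its four slanted sides are at distance
$R\cos\varphi=\frac14$ from the origin, and its two horizontal sides
are at distance~$h$.  Its area is $h(2R+\frac13)=h\cos\varphi$.  Since
$h^2=\frac{8-\sqrt{19}}{72}$, we have
\begin{equation}
\label{eq:sigma}
\begin{aligned}
\sigma_0:=2\delta+3\area(H)
&=1+\tfrac12(\sqrt{19}-3)\,h\\
&=1+\tfrac1{12}(169-38\sqrt{19})^{\frac12}\simeq1.15279.
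\end{aligned}
\end{equation}
Inequality~\eqref{eq:main} says that $\area(M)\geq\sigma_0\sys(M)^2$.

\begin{figure}[ht]
\begin{tikzpicture}
\draw[fill=gray!25] (0,0) circle (2);
\draw[thick,fill=white] (2,0)--(1.191,1.607)--(-1.191,1.607)--(-2,0)
  --(-1.191,-1.607)--(1.191,-1.607)--cycle;
\draw[dashed] (0,0)--(0,1.607) node[midway,left] {$h$};
\draw[dashed] (0,0)--(1.595,0.803) node[midway,above] {$\frac14$};
\draw[dashed] (0,0)--(1.191,-1.607) node[midway,left] {$R$};
\fill (0,0) circle (1.2pt);
\node[right] at (2,0) {$p$};
\node[left] at (-2,0) {$q$};
\end{tikzpicture}
\caption{The hexagon~$H$ and its six caps}
\label{fig:H}
\end{figure}

\subsection{The gluing}

Take three copies $H_i$ of~$H$, with $i\in\Z/3\Z$.  Glue the upper
right side of~$H_i$ to the lower right side of~$H_{i+1}$, and the
lower left side of~$H_i$ to the upper left side of~$H_{i+1}$, in both
cases by $(\xi,\eta)\mapsto(\xi,-\eta)$.  The result is a one-holed
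torus~$Y_0$, whose boundary consists of the six horizontal sides and
has length~$2$.  Attach to it a flat M\"obius band of width~$2\delta$
whose core~$C_0$ has length~$1$.

We obtain a piecewise flat Dyck's surface~$M_0$ of area~$\sigma_0$.
Its cone angles are $3\pi-6\varphi$ at~$p$ and~$q$, and
$2\pi+2\varphi$ at the six other vertices.  All of them exceed~$2\pi$,
so $M_0$ is nonpositively curved.  The central symmetries of the
hexagons extend to an isometric involution of~$M_0$ fixing~$C_0$
pointwise.  This is the hyperelliptic involution, and its isolated
fixed points, the Weierstrass points, are the centers of the~$H_i$.

\subsection{The systole}

\begin{proposition}
\label{prop:sys}
We have $\sys(M_0)=1$.  Hence $M_0$ realizes equality
in~\eqref{eq:main}.
\end{proposition}

\begin{proof}
In nonpositive curvature, a closed geodesic is noncontractible and is
shortest in its free homotopy class \cite[II.4 and II.6]{BH}.  In
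particular, $\sys(M_0)\leq\length(C_0)=1$.  Let $\gamma$ be a
noncontractible loop, and let $\Theta$ be the union of the three
diagonals~$[p,q]$.

If $\gamma$ misses~$\Theta$, it lies in an open M\"obius band with
core~$C_0$.  It is then homotopic to a multiple of~$C_0$, and has
length at least~$1$.  The same bound holds if $\gamma$ meets both
$\Theta$ and~$C_0$, since these are at distance $h+\delta=\frac12$.

If $\gamma$ misses~$C_0$, we push it into~$Y_0$ without increasing its
length.  The coordinate~$\xi$, truncated to $[-\frac16,\frac16]$ on
each hexagon, defines a $1$-Lipschitz homotopy equivalence from~$Y_0$
to the graph with two vertices joined by three edges of
length~$\frac13$.  So either $\length(\gamma)\geq\frac43$, or $\gamma$
is in the class of a cycle with two edges, corresponding to some
pair~$H_i,H_{i+1}$.  That class contains a closed geodesic of
length~$1$.  It is made of two segments, one through the center of
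each of these hexagons, perpendicular to their common sides.
\end{proof}

\section{Conformal reductions}
\label{sec:conf}

We first reduce the problem to smooth symmetric metrics.  The
following description of the symmetry is standard; we recall the
argument of~\cite[Lemma~6.1]{BCIK}.

\begin{lemma}
\label{lem:J}
Every conformal structure on Dyck's surface~$M$ has a conformal
involution~$J$ whose fixed set consists of three points $w_1,w_2,w_3$
and a one-sided simple closed curve~$C$.  The quotient $D=M/J$ is a
closed disk bounded by the image of~$C$.
\end{lemma}

\begin{proof}
Write $M=\Sigma/\tau$, where $\Sigma$ is a Riemann surface of genus
two and $\tau$ is an antiholomorphic involution without fixed points.
The hyperelliptic involution~$J$ of~$\Sigma$ is unique
\cite[III.7]{FK}, so it commutes with~$\tau$.  Thus $J$ descends
to~$M$, and $\tau$ descends to an antiholomorphic
involution~$\bar\tau$ of the sphere~$\Sigma/J$ which permutes the six
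branch points.

Suppose $\bar\tau$ is the antipodal map.  A great circle avoiding the
branch points has three of them on each side, so its preimage is a
single circle.  On this circle $\tau$ would have order four, which is
absurd.  Hence $\bar\tau$ is the reflection in a circle~$E$.  Since
$\tau$ has no fixed point, $E$ contains no branch point.  Again there
are three on each side, and the preimage of~$E$ is a single circle, on
which $\tau=J$.  Its image~$C$ in~$M$ is therefore one-sided.  The
fixed points of~$J$ on~$M$ come from the solutions of $Jx=x$ and of
$Jx=\tau x$ in~$\Sigma$, and $M/J=S^2/\bar\tau$.
\end{proof}

We call the $w_i$ the Weierstrass points, and use the same letters for
their images in~$D$.

\begin{lemma}
\label{lem:reduction}
It is enough to prove~\eqref{eq:main} for smooth $J$-invariant metrics
of nonpositive curvature.
\end{lemma}

\begin{proof}
Write the metric as $g=e^{2u}g_0$ with $g_0$ hyperbolic.  The
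curvature condition is $\Delta u\geq-1$.  For $t>0$, the function
$u_t=e^{t\Delta}u+t$ is smooth and satisfies
$\partial_tu_t=\Delta u_t+1\geq0$, so it decreases to~$u$ as $t\to0$.
The smooth metrics $e^{2u_t}g_0$ are thus nonpositively curved, have
systole at least~$\sys(g)$, and have area tending to~$\area(g)$.  We
may therefore assume that $g$ is smooth.

Now let $\bar g=\frac12(g+J^*g)$.  This metric is nonpositively
curved, because $\log(e^{2u}+e^{2v})$ is subharmonic whenever $u$
and~$v$ are.  It has the same area as~$g$, since $J$ is conformal.
The $\bar g$-length of a loop~$\gamma$ is at least the mean of the
$g$-lengths of $\gamma$ and~$J\gamma$, so $\sys(\bar g)\geq\sys(g)$.
\end{proof}

From now on, the metric on~$M$ is smooth, nonpositively curved and
$J$-invariant, with $\sys(M)=1$.  The curve~$C$ is then a closed
geodesic.  We must show that $\area(M)\geq\sigma_0$.  We set
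\[
\rho=0.56,\qquad\text{so that}\qquad
R+\delta<2R<\rho<\tfrac1{\sqrt2}.
\]

\section{Distances in the universal cover}
\label{sec:dist}

Let $X$ be the universal cover of~$M$.  We use the following standard
facts about it \cite[II.1 and II.2]{BH}.  Two points are joined by a
unique geodesic.  Each map $\exp_x$ is a diffeomorphism which
decreases neither distances nor areas; in particular, a triangle with
sides $a,b,c$ and angle~$\theta$ opposite to~$c$ satisfies
\begin{equation}
\label{eq:cos}
c^2\geq a^2+b^2-2ab\cos\theta.
\end{equation}
For a closed convex set~$A$, the function $d(\cdot,A)$ is convex, and
the nearest point projection onto~$A$ is well defined and
$1$-Lipschitz.

\subsection{Centers and mirrors}

\begin{definition}
A \emph{center} is a point of~$X$ lying over a Weierstrass point.  A
\emph{mirror} is a component of the preimage of~$C$; it is a complete
geodesic.  Centers and mirrors are called \emph{sites}.  A \emph{link}
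is a shortest segment between two distinct sites whose interior meets
no site.
\end{definition}

The deck transformations and the lifts of~$J$ form a group~$G$ of
isometries, with $X/G=D$.  Each site~$A$ is the fixed set of a unique
lift~$s_A$ of~$J$, which is a half-turn or a reflection.  Away from
the sites, $G$ acts freely.  In particular, no nontrivial element
of~$G$ preserves a link, for it would fix the midpoint.

\begin{lemma}
\label{lem:half}
A center~$x$ is at distance at least~$\frac12$ from every other
site~$A$, and at distance at least~$1$ from every other center over
the same Weierstrass point.
\end{lemma}

\begin{proof}
A nontrivial deck transformation moves every point by at least~$1$.
This gives the second assertion.  It also gives the first, since the
deck transformation $s_As_x$ moves~$x$ by $2\,d(x,A)>0$.
\end{proof}

\subsection{Two lemmas on links}

The first lemma is the usual exchange argument for crossing segments.

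\begin{lemma}
\label{lem:cross}
If two distinct links, one from $A$ to~$B$ and one from $A'$ to~$B'$,
have a common interior point, then $A\neq A'$, $B\neq B'$, and
\[
d(A,A')+d(B,B')<d(A,B)+d(A',B').
\]
\end{lemma}

\begin{proof}
Let $[a,b]$ and $[a',b']$ be the links and $m$ the common point.  They
cross transversally at~$m$, since otherwise they would coincide.  The
projections of~$m$ to $A$ and~$A'$ are the distinct points $a$
and~$a'$, so $A\neq A'$.  Likewise $B\neq B'$.  The inequality holds
because the paths $ama'$ and $bmb'$ have corners at~$m$.
\end{proof}

By a \emph{bigon} we mean a closed topological disk in~$D$ bounded by
two arcs, each of which is the image of a link or is contained
in~$\partial D$.

\begin{lemma}
\label{lem:bigon}
Suppose a bigon has at most one Weierstrass point in its interior.
Then it has exactly one.  Moreover, for a center~$z$ over that point,
there is a geodesic quadrilateral in~$X$ with consecutive vertices
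$a,b,s_za,s_zb$ whose sides project alternately onto the two arcs.
\end{lemma}

\begin{proof}
Over the interior of~$D$, the map $X\to D$ is a covering, branched
with local degree two over the~$w_i$.  A component of the preimage of
the open bigon is therefore a disk.  It projects bijectively if the
open bigon contains no Weierstrass point; otherwise it contains one
center~$z$ and projects as the quotient by~$s_z$.  Its boundary is
made of geodesic segments lifting the two arcs alternately.  In the
first case there would be two distinct segments with the same
endpoints, which is impossible.  In the second case there are four,
and $s_z$ exchanges opposite ones.
\end{proof}

\subsection{Neighboring sites}

The next statement corresponds to the collar lemma
of~\cite[\S4]{KS15}.

\begin{proposition}
\label{prop:mirrors}
Distinct mirrors are at distance at least~$1$.
\end{proposition}

\begin{proof}
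By compactness of~$M$, the least distance~$\ell$ between distinct
mirrors is realized by a segment.  Suppose $\ell<1$.  The interior of
the segment meets no center, by Lemma~\ref{lem:half}, and no mirror,
by minimality.  So the segment is a link.  By Lemma~\ref{lem:cross}
and minimality, its $G$-translates have disjoint interiors, and hence
its interior embeds in~$D$.  The image is normal to~$\partial D$ at
both ends, so the ends are distinct as well.

This arc cuts~$D$ into two bigons, one of which contains at most one
Weierstrass point.  Lemma~\ref{lem:bigon} provides a quadrilateral
$a,b,s_za,s_zb$ in which $d(a,b)=\ell$ and the side $[s_zb,a]$ lies in
a mirror~$L$.  As $z$ is the midpoint of $[b,s_zb]$, convexity gives
\[
d(z,L)\leq\tfrac12\,d(b,L)\leq\tfrac\ell2<\tfrac12,
\]
contrary to Lemma~\ref{lem:half}.
\end{proof}

\begin{proposition}
\label{prop:centers}
At most four other centers lie at distance less than~$\rho$ from a
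given center.
\end{proposition}

\begin{proof}
Let the given center~$x$ lie over~$w_1$.  By Lemma~\ref{lem:half}, no
other center over~$w_1$ is that close to~$x$.  By symmetry, it
suffices to show that at most two centers over~$w_2$ are.

Call a segment \emph{short} if it has length less than~$\rho$ and
joins a center over~$w_1$ to a center over~$w_2$.  Short segments are
links, by Lemma~\ref{lem:half}.  Distinct ones have disjoint
interiors, since otherwise Lemmas~\ref{lem:half} and~\ref{lem:cross}
would give $2<2\rho$.  They therefore project to simple arcs from
$w_1$ to~$w_2$, any two of which coincide or have disjoint interiors.

Two different such arcs would bound a bigon, whose interior contains
no Weierstrass point other than~$w_3$.  Lemma~\ref{lem:bigon} would
then give a quadrilateral $a,b,s_za,s_zb$ of centers, with all sides
shorter than~$\rho$ and with $z$ over~$w_3$.  The sides $[a,b]$ and
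$[b,s_za]$ are seen from~$z$ under supplementary angles, one of which
is at least~$\frac\pi2$.  The vertices are at distance at
least~$\frac12$ from~$z$.  By~\eqref{eq:cos}, one of these sides has
length at least $\frac1{\sqrt2}>\rho$, a contradiction.

Hence all short segments are $G$-equivalent.  The stabilizer of~$x$
is~$\{1,s_x\}$, so at most two of them start at~$x$.
\end{proof}

\section{Area of collars}
\label{sec:collar}

Let $U_r\subset M$ be the open $r$-neighborhood of~$C$, and let $C_r$
be the set of points at distance~$r$ from~$C$.  By
Proposition~\ref{prop:mirrors}, the normal exponential map of~$C$ is
an embedding on vectors of length less than~$\frac12$.  Since $C$ is
one-sided, $C_r$ is a simple closed curve for $0<r<\frac12$, and the
nearest point projection is a $1$-Lipschitz double cover $C_r\to C$.
Thus $\length(C_r)\geq2$, and
\begin{equation}
\label{eq:collar}
\area(U_r)=\int_0^r\length(C_s)\,ds\geq2r
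\qquad\text{for } 0<r\leq\tfrac12.
\end{equation}
This bound improves when a center is close to many mirrors.

\begin{proposition}
\label{prop:legs}
If more than two mirrors lie at distance less than~$\rho$ from some
center~$x$, then $\area(M)>\sigma_0$.
\end{proposition}

\begin{proof}
Let $w\in M$ be the image of~$x$, and write $d(w,C)=\frac12+t$, so
that $0\leq t<0.06$.  The half-turn~$s_x$ preserves no mirror, as it
would fix the point of that mirror nearest to~$x$.  So we can find
four distinct mirrors, two at distance $\frac12+t$ from~$x$ and two
more at distance less than~$\rho$.  The perpendiculars from them
to~$x$ project to four distinct geodesic arcs from $C$ to~$w$, which
we call \emph{legs}.  Their total length is at most $2.12+2t$.  Their
initial vectors are distinct, since otherwise one leg would extend
another by a geodesic loop shorter than~$0.06$.

Let $0<r<\frac12$.  The points at arclength~$r$ along the legs
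cut~$C_r$ into four arcs.  Each arc, together with the final portions
of the two legs at its ends, forms a loop based at~$w$.  This loop is
noncontractible.  Otherwise it would lift to a closed loop, and the
two legs would lift to perpendiculars from the same mirror to the same
center, and so be equal.  Adding the lengths of the four loops, we get
$4\leq\length(C_r)+2(2.12+2t-4r)$, that is,
\[
\length(C_r)\geq2+8\left(r-0.28-\tfrac t2\right).
\]
Using this bound for $r\geq0.28+\frac t2$, and $\length(C_r)\geq2$ for
smaller~$r$, we find $\area(U_{1/2})\geq1+(0.44-t)^2$.

The disk of radius~$t$ about~$w$ is embedded, is disjoint
from~$U_{1/2}$, and has area at least $\pi t^2\geq3t^2$.  Therefore
\[
\area(M)\geq1+(0.44-t)^2+3t^2.
\]
The right-hand side decreases on $[0,0.06]$, and its value at $0.06$
is $1.1552>\sigma_0$.
\end{proof}

\section{Disks with six caps removed}
\label{sec:proof}

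It remains to fit three sets of area at least $\area(H)$ into the
complement of the collar~$U_\delta$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The equality case is Proposition~\ref{prop:sys}.  For the inequality,
say that a site $A\neq x$ is \emph{near} a center~$x$ if
$d(x,A)<\rho$.  By Propositions~\ref{prop:centers}
and~\ref{prop:legs}, we may assume that each center has at most four
centers and two mirrors near it.

Fix a center~$x$.  For a site~$A$ near~$x$, let $e_A\in T_xX$ be the
unit vector pointing to the nearest point of~$A$.  Let $P_x$ be the
set of vectors $v\in T_xX$ with $|v|<R$ such that
\begin{align*}
\langle v,e_y\rangle&<\tfrac14
&&\text{for every center $y$ near $x$,}\\
\langle v,e_L\rangle&<h
&&\text{for every mirror $L$ near $x$.}
\end{align*}
Thus $P_x$ is a disk of radius~$R$ from which we have removed at most
four caps at distance~$\frac14$ from the origin and at most two caps
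at distance~$h$.  The hexagon~$H$ is the same disk with exactly four
and two such caps removed, and these are pairwise disjoint.  Hence
\begin{equation}
\label{eq:caps}
\area(P_x)\geq\area(H).
\end{equation}

Let $m=\exp_xv$ with $v\in P_x$.  We claim that
\begin{equation}
\label{eq:cell}
d(m,y)>d(m,x)\qquad\text{and}\qquad d(m,L)>\delta
\end{equation}
for every center $y\neq x$ and every mirror~$L$.  For sites that are
not near~$x$, this follows from the triangle inequality, as
$\rho>2R>R+\delta$.  For a near center~$y$, we have
$2\langle v,e_y\rangle<\frac12\leq d(x,y)$, so~\eqref{eq:cos} gives
\[
d(m,y)^2\geq|v|^2+d(x,y)\bigl(d(x,y)-2\langle v,e_y\rangle\bigr)
>d(m,x)^2.
\]
For a near mirror~$L$, the function $s\mapsto d(\exp_xsv,L)$ is convex
with derivative $-\langle v,e_L\rangle$ at~$0$, so
\[
d(m,L)\geq d(x,L)-\langle v,e_L\rangle>\tfrac12-h=\delta.
\]
This proves the claim.

Now choose a center~$x_i$ over each~$w_i$.  By~\eqref{eq:cell}, every
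point of $\exp_{x_i}(P_{x_i})$ has $x_i$ as its unique nearest center.
These three sets therefore project injectively to disjoint subsets
of~$M$, which avoid~$U_\delta$, again by~\eqref{eq:cell}.  Since the
exponential map does not decrease areas, \eqref{eq:collar},
\eqref{eq:caps} and~\eqref{eq:sigma} yield
\[
\area(M)\geq\area(U_\delta)+\sum_{i=1}^3\area(P_{x_i})
\geq2\delta+3\area(H)=\sigma_0.\qedhere
\]
\end{proof}

\end{document}
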